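# On the target measures for which optimal transport maps are continuous

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loeper proved that, under the strong Ma–Trudinger–Wang condition, optimal maps are continuous for a large class of rough sources, provided the target dominates a multiple of Lebesgue measure. We replace this hypothesis on the target by a necessary and sufficient one. It is a Wiener-type test on the mass of thin tubes around c-segments, and it applies to every measure of full support, possibly singular or atomic. The criterion extends to all costs of finite type and, for bounded sources, to all real-analytic costs in the plane. For the quadratic cost it gives a sharp form of Alexandrov's planar theorem. In higher dimensions we show that, for this cost, every target is reached from some bounded density by a potential that is not $C^1$.

## 1. Introduction

Let $\mu_0,\mu_1$ be probability measures on the closures of two bounded domains $\Omega,\Omega'\subset\mathbb R^n$, $n\ge2$, and let $c$ be a cost function. Monge's problem is to minimize $\int c(x,T(x))\,d\mu_0$ among the maps $T$ that push $\mu_0$ forward to $\mu_1$. By the work of Brenier [2] and its extensions, the minimizer derives from a c-convex potential $\phi$ through the relation $\nabla\phi(x)=-\nabla_xc(x,T(x))$. Continuity of $T$ thus amounts to $C^1$ regularity of $\phi$, which is a weak solution of a Monge–Ampère equation.

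Ma, Trudinger and Wang [14, 18] found a sign condition on the fourth derivatives of $c$ that yields smooth solutions. Loeper [13] proved that its weak form **Aw** is also necessary. Under its strong form **As** he proved regularity for very rough sources. Suppose that
$$\mu_1\ge m\,\mathrm{Vol}\quad\text{on a c-convex domain, for some } m>0.\tag{1.1}$$
Then $\phi$ is $C^1$ when $\mu_0(B_r)=o(r^{n-1})$, and $\nabla\phi$ is locally Hölder continuous when $\mu_0(B_r)=O(r^{n-1+\alpha})$. Loeper asked for a necessary and sufficient condition, on the cost and on the data, for optimal maps to be continuous [13, §3, Question 2].

In this paper we find the condition that must replace (1.1). Let $N_r(\sigma)$ be the $r$-neighborhood of a c-segment $\sigma$. Under **As**, we show that the potential is $C^1$ for all sources with $\mu_0(B_r)=O(r^{n-1+\alpha})$ if and only if
$$\limsup_{r\to0}\frac{\mu_1(N_r(\sigma))}{r^{\,n-1+2\alpha}}=\infty\qquad\text{for every }\sigma .$$
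For sources in $L^p$ the criterion is the divergence of an integral. No density and no doubling property is assumed for $\mu_1$.

For the quadratic cost in the plane and bounded sources, the criterion becomes
$$\int_0^1\Big(\frac{\mu_1(N_r(\sigma))}{r}\Big)^{1/2}\frac{dr}{r}=\infty\qquad\text{for every segment }\sigma .$$

The sufficiency of these tests refines Loeper's argument. The main new point is their necessity. When one segment fails the test, we construct a source whose transport onto the *given* measure $\mu_1$ has a singular potential.

Section 2 contains the definitions and earlier results, and Section 3 the statements. Sections 4 to 6 give the proofs, two of which are deferred to the appendix.

## 2. Preliminaries

### 2.1. Notation and standing assumptions

We write $b=-c$, and $|E|$ for the Lebesgue measure of $E$. The letters $C$ and $\kappa$ denote large and small positive constants. Unless stated otherwise, they may depend on the c-segment under consideration. We always assume the following.

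- **A0.** $c$ is $C^4$ near $\bar\Omega\times\bar\Omega'$.
- **A1.** The maps $\nabla_xb(x,\cdot)$ and $\nabla_yb(\cdot,y)$ are injective on $\bar\Omega'$ and $\bar\Omega$ respectively, for $x\in\bar\Omega$ and $y\in\bar\Omega'$.
- **A2.** $\det D^2_{xy}b\ne0$ on $\bar\Omega\times\bar\Omega'$.
- The domains are mutually c-convex: $\nabla_xb(x,\Omega')$ and $\nabla_yb(\Omega,y)$ are convex for $x\in\bar\Omega$ and $y\in\bar\Omega'$.

By compactness, the maps in **A1** are uniformly bi-Lipschitz.

A *source* is a probability measure on $\bar\Omega$. A *target* is any probability measure with support $\bar\Omega'$. The case (1.1) on a smaller c-convex domain is covered by taking that domain as $\Omega'$.

### 2.2. Kantorovitch duality and c-convex potentials

A finite function $\phi$ on $\bar\Omega$ is *c-convex* if it is a supremum of functions $b(\cdot,y)+a$ with $y\in\bar\Omega'$. Such functions are uniformly Lipschitz. Put
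$$\phi^c(y)=\max_{x\in\bar\Omega}\{b(x,y)-\phi(x)\},\qquad G_\phi(x)=\{y\in\bar\Omega':\ \phi(x)+\phi^c(y)=b(x,y)\}.$$
Then $\phi\in C^1(\Omega)$ if and only if $G_\phi$ is single-valued in $\Omega$, and in that case $G_\phi$ is continuous there.

By Kantorovitch duality [19, Theorem 5.10], there is a c-convex $\phi$ such that the optimal plans between $\mu_0$ and $\mu_1$ are exactly the couplings supported in the graph of $G_\phi$. We call it *the potential* of $(\mu_0,\mu_1)$.

The potential is unique up to a constant. Indeed, fix an optimal plan. Its support contains a point $(x,y)$ for every $y\in\Omega'$, and $\nabla\phi^c(y)=\nabla_yb(x,y)$ wherever $\phi^c$ is differentiable.

For closed sets $A$ and $Y$ we have
$$G_\phi^{-1}(Y)\subset A\ \Longrightarrow\ \mu_1(Y)\le\mu_0(A).\tag{2.1}$$

### 2.3. Cost-sectional curvature and conditions Aw, As

Regard $y$ as a function of $p=\nabla_xb(x,y)$, and set
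$$\mathfrak S(x,y)(\xi,\eta)=D^2_{p_\eta p_\eta}\big[D^2_{xx}b(x,y)(\xi,\xi)\big].$$
Condition **Aw** requires $\mathfrak S(x,y)(\xi,\eta)\ge0$ whenever $\xi\cdot\eta=0$. Condition **As** requires $\mathfrak S\ge C_0|\xi|^2|\eta|^2$ for such pairs, with $C_0>0$. The tensor does not depend on the coordinates, $\xi$ being a vector and $\eta$ a covector, and **Aw** is symmetric in $x$ and $y$ [13, §2.6].

The next lemma is a form of the quantitative quasiconvexity of Guillen and Kitagawa [8], which sharpens the maximum principle of Loeper and of Kim and McCann [11]. We prove it in the appendix.

**Lemma 2.1.** *Assume **Aw**. There is $M\ge1$ with the following property. Let $y,y_0\in\bar\Omega'$, let $(x_t)_{0\le t\le1}$ be a curve in $\bar\Omega$ with $\nabla_yb(x_t,y_0)$ affine in $t$, and put $\gamma(t)=b(x_t,y)-b(x_t,y_0)$. Then $\gamma$ is a convex function of a new parameter $s=s(t)\in[0,1]$, with $s(0)=0$, $s(1)=1$ and $M^{-1}\le s'\le M$. In particular,*
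$$\gamma(t)\le(1-s)\gamma(0)+s\gamma(1),\qquad \gamma'(0)\le M\big(\gamma(1)-\gamma(0)\big)_+ .\tag{2.2}$$
*The same holds with the roles of $x$ and $y$ exchanged.*

### 2.4. c-segments and test sets

A *c-segment* $\sigma$ consists of a base point $x_0\in\Omega$ and a curve $(y_t)_{|t|\le1}$ in $\bar\Omega'$ such that
$$\nabla_xb(x_0,y_t)=\nabla_xb(x_0,y_0)+t\eta,\qquad \eta\neq0.$$
Its length is $d=|\eta|$. For $0<\theta\le1$, we write $\theta\sigma$ for the c-segment $(y_{\theta t})_{|t|\le1}$. The tube $N_r(\sigma)$ is the set of points of $\bar\Omega'$ at distance at most $r$ from the curve. Put
$$g_y(x)=b(x,y)-b(x_0,y)-b(x,y_0)+b(x_0,y_0),\qquad \Psi_\sigma=\max\{g_{y_{-1}},g_{y_1}\}.$$
The *test sets* of $\sigma$ are
$$Q_\sigma(h)=\{x\in\bar\Omega:\Psi_\sigma(x)\le h\},\qquad Q^*_\sigma(h)=\{y\in\bar\Omega':\ g_y\le\Psi_\sigma+h\text{ on }\bar\Omega\}.$$
They depend only on the cost and the domains.

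The *adapted coordinates* on $\bar\Omega$ are $z=B\big(\nabla_yb(x,y_0)-\nabla_yb(x_0,y_0)\big)$, where the matrix $B$ is chosen so that $Dz(x_0)=I$. In these coordinates $\bar\Omega$ is convex, $g_y(0)=0$ and $\nabla g_{y_t}(0)=t\eta$. We write $z=(z_1,z')$, with $z_1$ along $\eta$.

**Definition 2.2.** The c-segment $\sigma$ is of *finite type* if, for some integer $m\ge2$, the cost is $C^{m+1}$ and $\Psi_\sigma(z)\ge\kappa|z|^m$ near $0$. It is *flat* if $\Psi_\sigma(0,z')=0$ for all small $z'$.

Under **As** every c-segment is of finite type with $m=2$ (Lemma 4.3). For the quadratic cost every c-segment is flat.

### 2.5. Previous regularity results

*One-sided bounds.* Under **As** and (1.1), Loeper's exponent for sources with $\mu_0(B_r)=O(r^{n-1+\alpha})$ is $\alpha/(4n-2+\alpha)$ [13, Theorem 3.4]. Liu [12] treated densities in $L^p$, $p>(n+1)/2$, and found the optimal exponent, which is $1/(2n-1)$ for $p=\infty$.

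In the plane, Figalli and Loeper [7] proved $C^1$ regularity under **Aw** from an upper bound on the Monge–Ampère measure alone. This extends a theorem of Alexandrov [1], of which Mooney [15] found a logarithmic refinement. Pogorelov's example [17] rules out such a result for the quadratic cost when $n\ge3$.

*Two-sided bounds.* For densities bounded above and below, see Caffarelli [3], Figalli, Kim and McCann [6], and Guillen and Kitagawa [8]. Recent boundary results are in [5, 9]. Jhaveri and Savin [10] treat the quadratic cost when both measures are doubling. The need for a c-convex target domain is shown in [3, 14].

These results give sufficient conditions on the target, and examples of failure. We know of no earlier characterization of individual target measures.

## 3. Results

Let $\omega$ be concave and increasing on $[0,\infty)$, with $\omega(0)=\omega(0^+)=0$. Let $\mathcal G_\omega$ be the class of sources for which there is $C$ with
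$$\mu_0(B_r(x))\le Cr^{n-1}\omega(r)\qquad\text{for all }x\text{ and all }0<r\le1 .$$
For $\omega(r)=r^\alpha$, $0<\alpha\le1$, we write $\mathcal G_\alpha$. These are the classes of [13], and $\mathcal G_1$ is the class of bounded densities.

A target $\mu_1$ is *admissible* for a class of sources if the potential of $(\mu_0,\mu_1)$ is $C^1$ in $\Omega$ for every $\mu_0$ in the class. We address three questions.

1. Which targets are admissible under **As**?
2. What happens when **As** is weakened?
3. Which targets are admissible for the quadratic cost?

### 3.1. Admissible targets under As

*Answer to question 1: admissibility is decided by the mass of tubes.*

**Theorem 3.1.** *Assume **As**, and let $\mu_1$ be any target.*

1. *$\mu_1$ is admissible for $\mathcal G_\omega$ if and only if, for every c-segment $\sigma$,*
$$\limsup_{r\to0}\frac{\mu_1(N_r(\sigma))}{r^{n-1}\,\omega(r^2)}=\infty .$$
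2. *For $1<p<\infty$, $\mu_1$ is admissible for $L^p$ if and only if, for every c-segment $\sigma$,*
$$\int_0^1\Big(\frac{\mu_1(N_r(\sigma))}{r^{n+1}}\Big)^p r^{n}\,dr=\infty .$$

Letting $\omega$ vary, we get the exact form of Loeper's $C^1$ theorem. A target is admissible for all sources with $\sup_x\mu_0(B_r(x))=o(r^{n-1})$ if and only if $\limsup_{r\to0} r^{1-n}\mu_1(N_r(\sigma))>0$ for every $\sigma$.

A uniform version of the test gives Hölder estimates.

**Proposition 3.2.** *Assume **As** and $\mu_0\in\mathcal G_\alpha$. Let $a\ge0$, $m>0$ and $n-1\le s<n-1+2\alpha$. Suppose that $\mu_1(N_r(\sigma))\ge m\,d^ar^s$ for every c-segment $\sigma$ of length $d$ and every $r\le d$. Then*
$$\phi\in C^{1,\beta}_{loc}(\Omega),\qquad \beta=\frac{n-1+2\alpha-s}{n-1+2a+3s}.$$

Under (1.1) we can take $a=1$ and $s=n-1$, so that $\beta=\alpha/(2n-1)$. This contains Loeper's estimate, and it is Liu's exponent when $\alpha=1$.

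### 3.2. Beyond condition As

*Answer to question 2: the tubes are replaced by the test sets, and **Aw** is necessary for each individual target.*

**Theorem 3.3.** *Assume **Aw**, and that every c-segment is of finite type. A target $\mu_1$ is admissible for $\mathcal G_\omega$ if and only if, for every $\sigma$,*
$$\limsup_{h\to0}\frac{h\,\mu_1(Q^*_\sigma(h))}{\omega(h)\,|Q_\sigma(h)|}=\infty .\tag{3.1}$$
*It is admissible for $L^p$, $1<p<\infty$, if and only if, for every $\sigma$,*
$$\int_0^1\Big(\frac{\mu_1(Q^*_\sigma(h))}{|Q_\sigma(h)|}\Big)^p|Q_\sigma(h)|\,\frac{dh}{h}=\infty .\tag{3.2}$$
*When the test fails, there is a source in the class whose optimal plan contains $\{x_0\}\times\sigma$ in its support, for some c-segment $\sigma$ based at $x_0$.*

For a real-analytic cost satisfying **Aw**, the Łojasiewicz inequality shows that $\sigma$ is of finite type as soon as $\Psi_\sigma$ vanishes only at $x_0$.

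**Theorem 3.4.** *If **Aw** fails, then for every target there is a smooth positive source for which the optimal map is discontinuous.*

In [13, Theorem 3.1] the target is chosen as part of the counterexample. Here it is prescribed.

### 3.3. The plane and the quadratic cost

*Answer to question 3: there is an integral test in the plane, and no target is admissible in higher dimensions.*

**Theorem 3.5.** *Let $n=2$ and assume **Aw**. Suppose that every c-segment is flat or of finite type, which is automatic if $c$ is real-analytic. A target $\mu_1$ is admissible for bounded densities if and only if every segment of finite type satisfies (3.1) with $\omega(h)=h$, and every flat segment satisfies*
$$\int_0^1\Big(\frac{\mu_1(N_r(\sigma))}{r}\Big)^{1/2}\frac{dr}{r}=\infty .\tag{3.3}$$

**Corollary 3.6.** *Let $c(x,y)=|x-y|^2/2$, with $\Omega$ and $\Omega'$ convex.*

1. *If $n=2$, a target is admissible for bounded densities if and only if (3.3) holds for every segment of $\bar\Omega'$.*
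2. *If $n=2$, no target is admissible for $L^p$ with $p<\infty$, or for $\mathcal G_\alpha$ with $\alpha<1$.*
3. *If $n\ge3$, no target is admissible for bounded densities.*

**Remark.** We do not obtain an exact test for the remaining degenerate cases. These include flat segments for general costs when $n\ge3$, and segments that are neither flat nor of finite type. We also do not claim that the hypothesis of Proposition 3.2 is necessary.

### 3.4. Examples

- Assume **As**, and let $\mu_1$ have density proportional to $\operatorname{dist}(y,\sigma_0)^a$, where $\sigma_0$ is a c-segment and $a\ge0$. The lightest tubes have mass of order $r^{n-1+a}$. Hence $\mu_1$ is admissible for $\mathcal G_\alpha$ exactly when $a<2\alpha$, and for $L^p$ exactly when $(2-a)p\ge n+1$.
- For large $j$, let $\nu_j$ be the uniform probability on $2^{-j}\mathbb Z^n\cap\Omega'$, and let $\mu_1$ be proportional to $\sum_j j^{-2}\nu_j$. Then $\mu_1(N_r(\sigma))\ge\kappa r^{n-1}/|\log r|$ for small $r$. This purely atomic target is admissible for every $\mathcal G_\alpha$ under **As**. It is also admissible for bounded densities for the planar quadratic cost.
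- For the quadratic cost on a small disc centered at $0$, a target density proportional to $\big|\log|y_2|\big|^{-a}$, $a\ge0$, is admissible for bounded densities exactly when $a\le2$.

## 4. Proof of Theorems 3.1 and 3.3

### 4.1. Sketch of the proof

Suppose that $G_\phi(x_0)$ contains the endpoints of a c-segment. Then, for a shorter concentric segment, all the mass of $Q^*(h)$ comes from $Q(h)$. This is an intrinsic form of the tube argument of [13, §5], and it gives one implication.

For the converse, we offer more mass than is needed in $Q(h)$ at every scale, and we solve a partial transport problem with a creased obstacle. Wherever the solution lies above the obstacle, all the offered mass must be used. The target is too light to absorb it. Scale by scale, this forces the solution down onto the crease.

Once $\sigma$ is fixed, we use the adapted coordinates and replace $b(x,y)$ by $g_y(x)$. This changes potentials by a fixed $C^3$ function and does not change $G_\phi$. The classes of sources are invariant under the change of coordinates. We often drop the index $\sigma$.

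### 4.2. Part I. Geometry of the test sets

Put $\Gamma=g_{y_1}+g_{y_{-1}}$. For any cost we have $\Gamma(0)=0$, $\nabla\Gamma(0)=0$ and, by the definition of $\mathfrak S$,
$$D^2\Gamma(0)(\xi,\xi)=\int_{-1}^1(1-|t|)\,\mathfrak S(x_0,y_t)(\xi,\eta)\,dt .\tag{4.1}$$
In the rest of this section we assume **Aw**, except in Lemma 4.5.

**Lemma 4.1.**

(a) *The sublevel sets of every c-convex function are convex in $z$.*

(b) *$\Psi(z)\ge|\eta\cdot z|/M$, and $\Psi(tz)\le\min(1,Mt)\,\Psi(z)$ for $0\le t\le1$.*

(c) *$\Psi_{\theta\sigma}\le M\theta\,\Psi_\sigma$, and $|g_{y_t}|\le2M^2|t|\,\Psi_\sigma$.*

*Proof.* Parts (a) and (b) follow from (2.2), applied to the functions $g_y$ along segments in $z$.

For (c), apply Lemma 2.1 to $t\mapsto g_{y_t}(z)$, which vanishes at $t=0$. On $[0,1]$ and $[-1,0]$ it gives $g_{y_t}\le M|t|\Psi$. At the midpoint of $[-t,t]$ it gives $0\le(1-s)g_{y_{-t}}+sg_{y_t}$, with $s$ and $1-s$ at least $1/(2M)$. Hence $g_{y_t}\ge-2M\Psi_{|t|\sigma}$. ∎

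**Lemma 4.2.** *Let $\sigma$ be of finite type. There are $L\ge2$ and $h_0\in(0,1]$ such that the sets $Q_k=Q(h_k)$, $h_k=h_0L^{-k}$, satisfy*
$$\pm Q_{k+1}\subset\tfrac14Q_k,\qquad |Q_{k+1}|\ge\kappa|Q_k|\qquad(k\ge0).\tag{4.2}$$
*There are also Borel sets $A_k\subset\frac12Q_k$ and an integer $J$ with the following two properties.*

(i) *Every closed half-space $H$ that meets $Q_{k+1}$ satisfies $|H\cap A_k|\ge\kappa|Q_k|$.*

(ii) *Every line parallel to $\eta$ meets at most $J$ of the sets $A_k$.*

*Proof.* Since $\Psi$ is nondecreasing along rays, $Q(h)$ shrinks to $\{0\}$ as $h\to0$. Let $z$ be small and let $F=g_{y_{\pm1}}$. On $[-4,4]$, the function $s\mapsto F(sz)$ differs from a polynomial of degree less than $m$ by at most $C|z|^m\le C\Psi(z)$. On $[0,1]$ it is bounded by $C\Psi(z)$, by Lemma 4.1.

The polynomial is therefore bounded by $C\Psi(z)$ on $[0,1]$, and hence on $[-4,4]$. Thus $\Psi(\pm4z)\le L\Psi(z)$ for some $L$, which gives the inclusion in (4.2). The volume bound follows from $(ML)^{-1}Q_k\subset Q_{k+1}$.

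Let $Q_k'$ be the projection of $Q_k$ on $\eta^\perp$, and set
$$A_k=\{z\in\tfrac12Q_k:\ z'\notin\delta Q_k'\}.$$
If $\ell$ is the length of the longest chord of $Q_k$ parallel to $\eta$, convexity gives $\ell\,|Q_k'|\le n|Q_k|$. The part removed from $\frac12Q_k$ therefore has volume at most $n\delta^{n-1}|Q_k|$.

Let $P$ be the convex hull of $Q_{k+1}\cup(-Q_{k+1})$. If $z\in H\cap Q_{k+1}$, then $z+P\subset\frac12Q_k$, and $H$ contains at least half of the symmetric set $z+P$. This proves (i) when $\delta$ is small.

Finally, $Q'_{k+j}\subset4^{-j}Q'_k\subset\delta Q_k'$ for all $j\ge J$, if $J$ is large. This proves (ii). ∎

Put $\theta_0=1/(12M^2)$. By Lemma 4.1(c),
$$|g_{y_t}|\le\tfrac16\Psi_\sigma\qquad\text{for }|t|\le\theta_0.\tag{4.3}$$

The lower bound in the next lemma is a version of [13, Proposition 5.1].

**Lemma 4.3.** *Assume **As**. With constants that are uniform for $x_0$ in a compact subset of $\Omega$,*
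$$\kappa\big(|\eta\cdot z|+d^2|z|^2\big)\le\Psi(z)\le|\eta\cdot z|+Cd^2|z|^2,\tag{4.4}$$
$$g_y\le\tfrac12\Psi+Cr^2/d^2\qquad\text{for }y\in N_r(\theta_0\sigma).\tag{4.5}$$
*For fixed $\sigma$ and small $h$, the volume $|Q_\sigma(h)|$ is comparable to $h^{(n+1)/2}$, and*
$$N_{\kappa\sqrt h}(\theta_0\sigma)\subset Q^*_\sigma(h)\subset N_{C\sqrt h}(\sigma).\tag{4.6}$$

*Proof.* The function $\nabla_yb(\cdot,y_0)$ is affine in $z$. So $D_z^2g_y$ and its first derivatives in $y$ vanish at $y=y_0$. Hence $|D^2_zg_y|\le C|y-y_0|^2$, which gives the upper bound in (4.4).

The functions $d^{-2}D^2\Gamma$ are averages of $t$-derivatives of second order of $d^{-2}D_z^2g_{y_t}$, so they are bounded and equicontinuous by **A0**. By (4.1) and **As**, on a ball of uniform radius,
$$\Gamma(z)\ge\kappa d^2|z|^2-C(\eta\cdot z)^2.$$
Since $\Psi\ge\Gamma/2$ and $\Psi\ge|\eta\cdot z|/M$, the lower bound in (4.4) holds on that ball. It extends to $\bar\Omega$ by monotonicity along rays. The volume estimate follows.

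If $|y-y_t|\le r$ and $|t|\le\theta_0$, then $g_y\le\frac16\Psi+Cr|z|$ by (4.3). With (4.4) this gives (4.5), and hence the first inclusion in (4.6).

Let $y\in Q^*(h)$ and $q=\nabla g_y(0)$. For $|z|=\sqrt h$, the upper bound in (4.4) gives $q\cdot z-|\eta\cdot z|\le Ch$. So $q$ is within $C\sqrt h$ of the segment $[-\eta,\eta]$. Since $y\mapsto q$ is bi-Lipschitz, the second inclusion follows. ∎

### 4.3. Part II. A crease forces a mass inequality

**Proposition 4.4.** *Let $u$ be the potential of $(\mu_0,\mu_1)$, normalized by $u(0)=0$. If $u\ge\Psi_\sigma-h$, then*
$$\mu_1\big(\{y:\ g_y\le\tfrac12\Psi_\sigma+h\}\big)\le\mu_0(Q_\sigma(4h)).\tag{4.7}$$
*In particular, if $y_{-1},y_1\in G_u(0)$ and $\tau=\theta_0\sigma$, then*
$$\mu_1(Q^*_\tau(h))\le\mu_0(Q_\tau(h))\qquad\text{for all }h>0.\tag{4.8}$$

*Proof.* Let $g_y\le\frac12\Psi+h$ and $y\in G_u(z)$. Then $0=u(0)\ge u(z)-g_y(z)$, so
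$$\Psi(z)-h\le u(z)\le g_y(z)\le\tfrac12\Psi(z)+h .$$
Thus $z\in Q_\sigma(4h)$, and (4.7) follows from (2.1).

If $y_{\pm1}\in G_u(0)$, then $u\ge\Psi_\sigma$. By (4.3) we have $\Psi_\tau\le\frac16\Psi_\sigma$. Hence $Q^*_\tau(h)$ lies in the set on the left of (4.7), and $Q_\sigma(4h)\subset Q_\tau(h)$. ∎

### 4.4. Part III. Construction of singular potentials

We use the device of an additional target point, taken from the theory of partial transport [4]. Obstacle problems were used to build singular solutions of the Monge–Ampère equation in [16]. The next lemma holds without **Aw**.

**Lemma 4.5.** *Let $\psi$ be c-convex, and let $\mu$ be a finite measure on $\bar\Omega$ of mass greater than $1$. There is a source $\mu_0\le\mu$, and a normalization $u$ of the potential of $(\mu_0,\mu_1)$, such that $u\ge\psi$ and*
$$\mu(A)\le\mu_1(Y)\qquad\text{whenever }A\subset\{u>\psi\}\text{ and }G_u(A)\subset Y,\tag{4.9}$$
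*for Borel sets $A$ and $Y$. If $\mu\ge\Lambda\,\mathrm{Vol}$, then $\|u-\psi\|_\infty\le C\Lambda^{-1/n}$.*

*Proof.* Add an isolated point $*$ to $\bar\Omega'$, and set $b(x,*)=\psi(x)$. Transport $\mu$ optimally to $\mu_1+(\mu(\bar\Omega)-1)\delta_*$. Let $(u,v)$ be a dual pair normalized by $v(*)=0$, so that
$$u=\max\Big\{\psi,\ \max_{y\in\bar\Omega'}\big(b(\cdot,y)-v(y)\big)\Big\}.$$
This function is c-convex. The part of the plan that ends in $\bar\Omega'$ is supported in the graph of $G_u$. Let $\mu_0$ be its first marginal.

The mass sent to $*$ lies in $\{u=\psi\}$, which gives (4.9). In particular $\mu(\{u>\psi\})\le1$. The last claim follows because $u-\psi$ is uniformly Lipschitz, and $|B_r(x)\cap\Omega|\ge\kappa r^n$ for $x\in\bar\Omega$ and $r\le\operatorname{diam}\Omega$. ∎

**Proposition 4.6.** *Let $\sigma$ be of finite type. With the notation of Lemma 4.2, put $\rho_k=\mu_1(Q^*(h_k))/|Q_k|$. There are $\theta$ and $\Lambda$ with the following property. If $\mu$ is finite and*
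$$\mu\ge\Lambda\Big(1+\sum_k\rho_k\mathbf 1_{A_k}\Big)dz,\tag{4.10}$$
*then the function $u$ of Lemma 4.5, with obstacle $\psi=\Psi_{\theta\sigma}$, satisfies $u(0)=0$. Hence $u$ is not differentiable at $0$.*

*Proof.* Let $\varepsilon=1/\max(L,2M+1)$ and $\theta=\varepsilon/(2ML)$. Then
$$0\le\psi\le\frac{\varepsilon}{2L}\Psi .\tag{4.11}$$
For large $\Lambda$, Lemma 4.5 gives $u\le\frac\varepsilon2(\Psi+h_0)$ on $\bar\Omega$. We prove by induction that
$$u\le\varepsilon h_k\quad\text{on }Q_k .\tag{4.12}$$
This is clear for $k=0$. Assume that it holds up to the index $k$.

*Step 1: a global bound.* We have $u\le\varepsilon\Psi$ outside $Q_0$. On $Q_j\setminus Q_{j+1}$ with $j<k$, we have $u\le\varepsilon h_j\le\varepsilon L\Psi$. Therefore
$$u\le\Psi+\varepsilon h_k\quad\text{on }\bar\Omega.\tag{4.13}$$

*Step 2: $G_u(\frac12Q_k)\subset Q^*(h_k)$.* Let $z\in\frac12Q_k$ and $y\in G_u(z)$. Since $u\ge0$,
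$$g_y(w)-g_y(z)\le u(w)\qquad\text{for all }w\in\bar\Omega.\tag{4.14}$$
Taking $w=2z$ gives $g_y(2z)-g_y(z)\le\varepsilon h_k$.

By (2.2) on the segment $[0,2z]$, we have $g_y(z)\le s\,g_y(2z)$ with $1-s\ge1/(2M)$. Hence $g_y(z)\le2M\varepsilon h_k$. Now (4.13) and (4.14) give
$$g_y\le\Psi+(2M+1)\varepsilon h_k\le\Psi+h_k,$$
that is, $y\in Q^*(h_k)$.

*Step 3: the next scale.* Suppose that $u(z)>\varepsilon h_{k+1}$ for some $z\in Q_{k+1}$. The set $\{u\le\varepsilon h_{k+1}\}$ is compact and convex, possibly empty. So there is a closed half-space $H\ni z$ disjoint from it.

On $A_k$ we have $\psi\le\varepsilon h_{k+1}$ by (4.11). Thus $H\cap A_k\subset\{u>\psi\}$. By Lemma 4.2(i), (4.9) and Step 2,
$$\kappa\Lambda(1+\rho_k)|Q_k|\le\mu(H\cap A_k)\le\mu_1(Q^*(h_k))=\rho_k|Q_k| .$$
This is impossible once $\kappa\Lambda\ge1$, a condition independent of $k$.

Thus (4.12) holds for all $k$, and $u(0)=0$. Since $u\ge\Psi_{\theta\sigma}\ge\theta|\eta\cdot z|/M$, the function $u$ is not differentiable at $0$. ∎

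**Remark.** The unused mass $\mu-\mu_0$ can be sent to $y_{\pm\theta}$ along $G_u$. If the $\rho_k$ are bounded, we may take $\mu$ to be a multiple of Lebesgue measure. Then $u$ also gives a discontinuous optimal map from the uniform source to a convex combination of $\mu_1$ and two Dirac masses.

### 4.5. Conclusion

**The tests in Theorem 3.3 are sufficient.** Suppose that the potential is not $C^1$. Then $G_\phi(x_0)$ contains two points for some $x_0\in\Omega$. They are the endpoints of a c-segment $\sigma$, so (4.8) holds for $\tau=\theta_0\sigma$. We show that $\tau$ fails the test.

Let $\mu_0\in\mathcal G_\omega$. For small $h$, the convex set $Q_\tau(h)$ contains a ball of radius $\kappa h$. It can therefore be covered by $C|Q_\tau(h)|h^{-n}$ balls of radius $h$. Hence
$$\mu_0(Q_\tau(h))\le C|Q_\tau(h)|\,\omega(h)/h,$$
and (3.1) fails.

Let $\mu_0=f\,dz$ with $f\in L^p$. Apply Lemma 4.2 to $\tau$, and put $a_j=\|f\|_{L^p(Q_j\setminus Q_{j+1})}$. By (4.2) and Hölder's inequality,
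$$\mu_0(Q_k)\,|Q_k|^{\frac1p-1}\le\sum_{j\ge k}4^{-n(1-\frac1p)(j-k)}a_j .$$
The right side belongs to $\ell^p$, since $(a_j)$ does. So $\sum_k\rho_k^p|Q_k|<\infty$ by (4.8). By (4.2) and the monotonicity of the test sets, this series converges if and only if the integral in (3.2) does. Hence (3.2) fails.

**The tests are necessary.** Suppose that $\sigma$ fails the test, and let $\mu$ be the right side of (4.10). It is enough to show that $\mu$ satisfies the bound defining the class. Indeed $\mu$ is then finite, and Proposition 4.6 gives a source $\mu_0\le\mu$ with a singular potential.

If (3.2) fails, Lemma 4.2(ii) shows that the $p$-th power of the density of $\mu$ has integral at most $C+C\sum_k\rho_k^p|Q_k|<\infty$.

If (3.1) fails, then $\rho_k\le C\omega(h_k)/h_k$. Also $A_k\subset\{|z_1|\le Ch_k\}$ by Lemma 4.1(b). Integrate first along the lines parallel to $\eta$. Using Lemma 4.2(ii) and the concavity of $\omega$, we get for $r\le1$
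$$\mu(B_r(z))\le Cr^n+Cr^{n-1}\sup_k\frac{\omega(h_k)}{h_k}\min(r,h_k)\le Cr^{n-1}\omega(r).$$

It remains to prove the last assertion of the theorem. Let $|t|\le\theta_0\theta$. Since $\mu_1$ has full support, the support of the optimal plan contains some point $(z,y_t)$. By (4.3) applied to $\theta\sigma$,
$$\Psi_{\theta\sigma}(z)\le u(z)\le g_{y_t}(z)\le\tfrac16\Psi_{\theta\sigma}(z).$$
As $\theta\sigma$ is of finite type, this forces $z=0$. Theorem 3.3 is proved. ∎

**Proof of Theorem 3.1.** By (4.4), every c-segment is of finite type with $m=2$. Put $h=r^2$ in (3.1) and (3.2), and use $|Q_\sigma(h)|\approx h^{(n+1)/2}$.

By (4.6), if $\sigma$ fails a test of Theorem 3.1, then it fails the corresponding test of Theorem 3.3. If $\sigma$ fails a test of Theorem 3.3, then $\theta_0\sigma$ fails the corresponding test of Theorem 3.1. ∎

## 5. Proof of Theorem 3.4

We first recall the obstruction of [13, §4.2]. Let $\mathfrak S(x_0,y_0)(\xi,\eta)<0$ at a point of $\Omega\times\Omega'$, with $\xi\cdot\eta=0$. Let $\sigma$ be a short c-segment based at $x_0$, centered at $y_0$, with direction $\eta$.

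On the hypersurface $\{g_{y_1}=g_{y_{-1}}\}$ we have $\Psi=\Gamma/2$, and $\xi$ is tangent to this hypersurface at $0$. By (4.1), $\Psi$ takes a negative value.

Suppose that $\Psi$ is a uniform limit of c-convex functions $u_j\in C^1(\Omega)$. We have $\Psi\ge-C|z|^2$. Minimizing $u_j+(C+1)|z|^2$ near $0$ gives points $z_j\to0$ with $\nabla u_j(z_j)\to0$. Then $G_{u_j}(z_j)\to y_0$, and in the limit $\Psi\ge g_{y_0}=0$, a contradiction. So there is $\varepsilon>0$ such that no c-convex function within $\varepsilon$ of $\Psi$ is $C^1$.

Now apply Lemma 4.5 with $\psi=\Psi$ and $\mu=\Lambda\,\mathrm{Vol}$. For large $\Lambda$ we obtain a source $\mu_0$ whose potential $u$ is within $\varepsilon/2$ of $\Psi$.

Approximate $\mu_0$ weakly by smooth positive sources. Their potentials are equi-Lipschitz. Once they are normalized, every limit is a potential of $(\mu_0,\mu_1)$, so they converge uniformly to $u$ by uniqueness. They are therefore eventually not $C^1$. Since these sources are positive, the optimal maps have no continuous representative. ∎

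## 6. Proof of Theorem 3.5 and Corollary 3.6

We assume **Aw** and keep the normalization of Section 4.

### 6.1. A crease in the plane forces the integral to converge

**Proposition 6.1.** *Let $n=2$, let $\mu_0$ have bounded density, and let $u$ be the potential, with $u(0)=0$. If $u\ge\Psi_\sigma$, then the integral in (3.3) is finite for $\theta_0\sigma$.*

*Proof.* Put $h_j=2^{-j}$ and $S_j=\{u\le h_j\}$, starting from an index for which $S_j=\bar\Omega$. These sets are convex, and $S_j\subset\{|z_1|\le Ch_j\}$ by Lemma 4.1(b).

Let $I_j$ be the projection of $S_j$ on the $z_2$-axis, and let $\Delta_j=|I_j\setminus I_{j+2}|$. The intervals $I_j$ are nested, so $\sum_j\Delta_j<\infty$.

Let $|y-y_t|\le r$ with $|t|\le\theta_0$, and suppose that $y\in G_u(z)$ with $z\in S_j\setminus S_{j+1}$. For every $w\in S_{j+2}$, (4.3) gives
$$u(z)-u(w)\le g_y(z)-g_y(w)\le\tfrac16\big(u(z)+u(w)\big)+Cr|z-w| .$$
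Since $u(z)>2h_{j+2}$ and $u(w)\le h_{j+2}$, it follows that $|z-w|\ge\kappa h_j/r$.

We also have $|z_1-w_1|\le Ch_j$. So for $r\le r_0$, with $r_0$ independent of $j$, the distance from $z_2$ to $I_{j+2}$ is at least $\kappa h_j/r$. In particular
$$z_2\in I_j\setminus I_{j+2}\qquad\text{and}\qquad h_j\le Cr\Delta_j.$$

The set $\{u=0\}$ lies on a line, so it carries no mass. Put $r_j=h_j/\Delta_j$ when $\Delta_j>0$. By (2.1), for $r\le r_0$,
$$\mu_1(N_r(\theta_0\sigma))\le C\sum_{r_j\le Cr}h_j\Delta_j=C\sum_{r_j\le Cr}r_j\Delta_j^2 .$$
The square root is subadditive, so
$$\int_0^{r_0}\Big(\frac{\mu_1(N_r(\theta_0\sigma))}{r}\Big)^{1/2}\frac{dr}r\le C\sum_j\Delta_j\int_{r_j/C}^\infty\Big(\frac{r_j}{r}\Big)^{1/2}\frac{dr}r\le C\sum_j\Delta_j<\infty .\qquad∎$$

### 6.2. Construction of singular potentials along a flat segment

**Proposition 6.2.** *Let $n\ge2$ and $0\le\gamma<1$. Let $\sigma$ be flat, and suppose that*
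$$\int_0^1\Big(\frac{\mu_1(N_r(\sigma))}{r^{1-\gamma}}\Big)^{1/n}\frac{dr}r<\infty .\tag{6.1}$$
*Then, for large $\Lambda$, there is a source $\mu_0\le\Lambda|z_1|^{-\gamma}dz$ whose potential is not differentiable at $0$.*

*Proof.* Choose $R\le1$ such that $\bar B_{4R}$ lies in the domain and $\Psi(0,z')=0$ for $|z'|\le3R$. Let
$$\mathcal C=\{|z_1|\le R,\ |z'|\le2R\}.$$

*Step 1: locating $y$ from a gradient.* By Lemma 4.1(c), $g_{y_t}(0,z')=0$ for all $t$ and $|z'|\le3R$. So for $|z'|\le2R$, the curve $t\mapsto\nabla g_{y_t}(0,z')$ lies on the first axis. It is bi-Lipschitz and vanishes at $t=0$. It therefore covers $[-\kappa_0,\kappa_0]e_1$ for some fixed $\kappa_0\in(0,1]$.

Let $z\in\mathcal C$ and $|\nabla g_y(z)|\le\kappa_0$. Choose $t$ with $\partial_1g_{y_t}(0,z')=\partial_1g_y(z)$. Comparing the gradients of $g_y$ and $g_{y_t}$ at $(0,z')$ gives
$$\operatorname{dist}(y,\sigma)\le C_1\big(|\nabla_{z'}g_y(z)|+|z_1|\big).\tag{6.2}$$

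*Step 2: the obstacle problem.* Apply Lemma 4.5 with $\psi=\Psi_{\theta\sigma}$ and $\mu=\Lambda|z_1|^{-\gamma}dz$. Fix $\theta$ so small that $\psi\le|z_1|$ on $\mathcal C$ and $\psi\le\kappa_0R/(2M)$ on $\bar\Omega$. For large $\Lambda$ we then have $0\le u\le\kappa_0R/M$.

By (2.2) and (4.14), if $y\in G_u(z)$ and $z+\xi\in\bar\Omega$, then
$$\nabla g_y(z)\cdot\xi\le M\,u(z+\xi).\tag{6.3}$$
Hence $|\nabla g_y(z)|\le\kappa_0$ for $z\in\mathcal C$ and $y\in G_u(z)$. In particular $u$ is $1$-Lipschitz on $\mathcal C$.

*Step 3: the scales.* Put $r_k=2^{-k}$, $C_2=(4M+1)C_1$, and
$$a_k=2^{-k}+\big(r_k^{\gamma-1}\mu_1(N_{C_2r_k}(\sigma))\big)^{1/n}\qquad(k\ge0).$$
This sequence is summable by (6.1). Let $\Delta_k=\lambda\sum_j2^{-|j-k|}a_j$, with $\lambda>0$ chosen so that $\sum_k\Delta_k=R$. Put
$$h_k=r_k\Delta_k,\qquad R_k=R+\sum_{j\ge k}\Delta_j .$$
Then $h_k/4\le h_{k+1}\le h_k$. We claim that, for large $\Lambda$ and all $k$,
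$$u(0,z')\le h_k\qquad\text{for }|z'|\le R_k .\tag{6.4}$$
For $k=0$ this follows from the last assertion of Lemma 4.5.

*Step 4: the induction.* Assume (6.4), and let
$$D_k=\{|z_1|\le h_{k+1}/2,\ |z'|\le R_k-\Delta_k/2\}.$$
We have $u\le2h_k$ when $|z_1|\le h_{k+1}/2$ and $|z'|\le R_k$. By (6.3), $|\nabla_{z'}g_y(z)|\le4Mr_k$ for $z\in D_k$ and $y\in G_u(z)$. By (6.2),
$$G_u(D_k)\subset N_{C_2r_k}(\sigma).$$

Suppose that $u(0,w')>h_{k+1}$ for some $|w'|\le R_{k+1}$. By Lemma 4.1(a), $u(0,z')>h_{k+1}$ on a half of the ball $|z'-w'|\le\Delta_k/2$. For such $z'$ and for $|z_1|\le h_{k+1}/2$, we have $z\in D_k$ and
$$u(z)>h_{k+1}/2\ge\psi(z).$$
These points form a set of $\mu$-measure at least
$$\kappa\Lambda h_{k+1}^{1-\gamma}\Delta_k^{n-1}\ge\kappa\Lambda r_k^{1-\gamma}\Delta_k^n\ge\kappa\Lambda\lambda^nr_k^{1-\gamma}a_k^n .$$
If $\kappa\Lambda\lambda^n\ge1$, this exceeds $\mu_1(N_{C_2r_k}(\sigma))$, which contradicts (4.9).

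Thus (6.4) holds for all $k$. Hence $u(0)=0$ and $u\ge\Psi_{\theta\sigma}$, so $u$ is not differentiable at $0$. ∎

### 6.3. Conclusion

**Proof of Theorem 3.5.** Suppose that a bounded source has a singular potential. Then $u(0)=0$ and $u\ge\Psi_\sigma$ for some $\sigma$. By (4.8), the segment $\theta_0\sigma$ fails (3.1) with $\omega(h)=h$. By Proposition 6.1, it also fails (3.3).

Conversely, if a segment of finite type fails its test, the construction of §4.5 gives a bounded source with a singular potential. If a flat segment fails (3.3), use Proposition 6.2 with $n=2$ and $\gamma=0$.

Finally, let $c$ be real-analytic. By Lemma 4.1 and the Lipschitz continuity of $\Psi$, near $0$ the function $\Psi(z)$ is comparable to
$$|z_1|+|g_{y_1}(0,z_2)|+|g_{y_{-1}}(0,z_2)|.$$
If both functions of $z_2$ vanish identically near $0$, then $\sigma$ is flat. Otherwise one of them vanishes to finite order, and $\sigma$ is of finite type. ∎

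**Proof of Corollary 3.6.** Here $\Psi_\sigma(z)=|\eta\cdot z|$, so every segment is flat. Part 1 is therefore a case of Theorem 3.5.

For the other parts, project $\mu_1$ onto a hyperplane. At almost every point, the projection has finite upper $(n-1)$-dimensional density. So there is a segment $\sigma\subset\Omega'$, orthogonal to the hyperplane, with $\mu_1(N_r(\sigma))\le Cr^{n-1}$.

Then (6.1) holds whenever $n-2+\gamma>0$. For $n\ge3$, take $\gamma=0$. For $n=2$, take $\gamma>0$ so small that $|z_1|^{-\gamma}$ satisfies the bound defining the given class. Proposition 6.2 concludes the proof. ∎

## 7. Appendix

**Proof of Lemma 2.1.** Use the coordinates $z=\nabla_yb(x,y_0)$, and let $g=b(\cdot,y)-b(\cdot,y_0)$. Fix $z$ and a vector $\xi$, and put $\eta=\nabla g(z)$. Let $y^\tau$, $0\le\tau\le1$, go from $y_0$ to $y$ with $\nabla_zb(z,y^\tau)$ affine in $\tau$. Set
$$a(\tau)=D^2_z\big[b(\cdot,y^\tau)-b(\cdot,y_0)\big](z)(\xi,\xi).$$
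Then $a(0)=0$. Also $a'(0)=0$, because $\nabla_yb(\cdot,y_0)$ is linear in $z$. Finally $a''(\tau)=\mathfrak S(z,y^\tau)(\xi,\eta)$.

Split $\xi$ into its components parallel and orthogonal to $\eta$. Condition **Aw** then gives $a''\ge-C|\eta\cdot\xi||\eta||\xi|$. Since $\eta$ is bounded,
$$D^2g(z)(\xi,\xi)\ge-C|\nabla g(z)\cdot\xi|\,|\xi| .$$
Hence $\gamma''\ge-C|\gamma'|$, with a uniform constant $C$.

It follows that $e^{Ct}\gamma'$ is nondecreasing where $\gamma'>0$, and that $e^{-Ct}\gamma'$ is nondecreasing where $\gamma'<0$. So there is $t_*\in[0,1]$ with $\gamma'\le0$ before $t_*$ and $\gamma'\ge0$ after it. Moreover $e^{C|t-t_*|}\gamma'(t)$ is nondecreasing on $[0,1]$.

Take $s'(t)$ proportional to $e^{-C|t-t_*|}$, and $M=e^C$. Then $d\gamma/ds$ is nondecreasing, as required. The dual statement follows from the symmetry of **Aw**. ∎

**Proof of Proposition 3.2.** Let $x_0,x_1$ lie in a compact subset of $\Omega$, with $|x_1-x_0|\le\delta$ and $\delta>0$ small. Let $y_{-1}\in G_\phi(x_0)$ and $y_1\in G_\phi(x_1)$ be distinct. Let $\sigma$ be the c-segment based at $x_0$ that joins them. Its length $d$ is comparable to $|y_1-y_{-1}|$. All constants below are uniform on the compact set.

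Normalize the potential by $u(0)=0$, and let $\bar z$ be the coordinates of $x_1$. The two support inequalities give $u\ge g_{y_{-1}}$ and
$$u\ge g_{y_1}-\big(g_{y_1}(\bar z)-g_{y_{-1}}(\bar z)\big)\ge g_{y_1}-C\delta d .$$
So $u\ge\Psi_\sigma-C\delta d$.

Take $r=d\sqrt{\delta d}$, which is at most $\theta_0d$ when $\delta$ is small. By (4.5) and (4.7),
$$\mu_1(N_r(\theta_0\sigma))\le\mu_0(Q_\sigma(C\delta d)).$$
By (4.4), the last set lies in $\{|z_1|\le C\delta,\ |z'|\le C\sqrt{\delta/d}\}$. Covering it by balls of radius $\delta$, we obtain
$$\kappa\,d^a\big(d^{3/2}\delta^{1/2}\big)^s\le C\,\delta^{\alpha}(\delta/d)^{(n-1)/2},$$
that is, $d\le C\delta^\beta$. So $G_\phi$ is single-valued and locally $C^\beta$, and the same is true of $\nabla\phi=\nabla_xb(\cdot,G_\phi)$. ∎
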